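\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\1}{\mathbf 1}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ord}{\operatorname{ord}}

\title{Spectral unions of thirteen intervals tile the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a spectral union of at most thirteen intervals is a translational
tile of the real line. The best previous bound was five. The same conclusion
holds for any number of intervals whose lengths satisfy at most twelve
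independent rational relations. The proof shows that a suitably minimal
spectrum involves at most two primes, a case in which Fuglede's conjecture is
known.
\end{abstract}

\noindent\textbf{Keywords.}
Fuglede's conjecture, spectral sets, unions of intervals, roots of unity,
tilings of cyclic groups.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 42A65, 52C22; Secondary 05B45, 11R18.

\section{Introduction}

Let $\Omega\subset\R$ be bounded and measurable, with positive measure. A
\emph{spectrum} of $\Omega$ is a set $\Lambda\subset\R$ for which the functions
$e^{2\pi i\lambda x}$, $\lambda\in\Lambda$, form an orthogonal basis of
$L^2(\Omega)$, and $\Omega$ is \emph{spectral} if it has one. We say that
$\Omega$ \emph{tiles} if countably many of its translates partition $\R$ up to
a null set. It is an \emph{$n$-fold multitile by $h\Z$} if its translates by
$h\Z$ cover almost every point exactly $n$ times.

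Fuglede \cite{fuglede} conjectured that spectral sets and tiles are the same in
every dimension. This is true for convex bodies \cite{lev-matolcsi}. The first
counterexample was found by Tao \cite{tao}, and both implications are now
reported to fail in the plane \cite{zhang}. On the line it is still unknown
whether every spectral set tiles.

The problem on the line is arithmetic. Spectra are periodic \cite{ik} and, after
normalization, rational \cite{fu-song}, so the conjecture is equivalent to its
analogue in all finite cyclic groups \cite{dutkay-lai}. That analogue was
recently proved for square-free orders by Tan and Zhang \cite{tan-zhang} and
for orders $p^aq^b$ by Song and Wang \cite{song-wang}. A proof of the
Coven--Meyerowitz conjecture, which would give the implication from tiling to
spectrality in general, is announced in \cite{prajapati}. We do not use it.

For unions of intervals, the implication from spectrality to tiling is due to
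\L aba \cite{laba-two} for two intervals, to Shi \cite{shi} for three, and to
Bell for four \cite{bell-four} and five \cite{bell-five}. Bell's second paper
allows any number of intervals if their lengths satisfy at most four
independent rational relations. We prove the following.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R$ agree, up to a null set, with a union of at most thirteen
bounded intervals. If $\Omega$ is spectral, then $\Omega$ tiles $\R$.
\end{theorem}

This is a special case of a more precise statement.

\begin{theorem}\label{thm:structure}
Let $\Omega$ be a spectral union of pairwise disjoint bounded intervals of
positive lengths $\ell_1,\dots,\ell_J$, and put
\[
 m=1+\dim_\Q\Bigl\{(r_j)\in\Q^J:\sum_j r_j\ell_j=0\Bigr\}.
\]
If $m\le13$, then there are $h>0$ and an integer $n\le m$ such that
\begin{enumerate}
\item $\Omega$ is an $n$-fold multitile by $h\Z$;
\item some spectrum of $\Omega$ is a union of $n$ cosets of $h^{-1}\Z$;
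\item $\Omega$ tiles $\R$ with a translation set contained in $h\Z$.
\end{enumerate}
\end{theorem}

Since $m\le J$, Theorem~\ref{thm:main} follows. The bound $n\le m$ is sharp
(Section~\ref{sec:limits}). In (ii) one cannot ask that every spectrum have at
most $m$ cosets, because of Bell's example with eight intervals and twelve
cosets \cite[Theorem~D]{bell-five}.

\paragraph{Contributions and relation to previous work.}
The proofs in \cite{shi,bell-four,bell-five} keep the given spectrum and
classify the possible relations among the lengths. Here we change the spectrum,
and we classify no lengths. From \cite{bell-five} we take the grouping of
endpoints modulo the period, the idea of specializing the lengths, and the use
of consecutive points in a fiber. Lemma~\ref{lem:eliminate} extends the
elimination theorem of \cite{tan-zhang} from $p\,\|\,N$ to all powers of $p$, by
a different proof. Merging cosets is close to Malikiosis's absorption
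\cite{malikiosis}. The periodicity of what remains of a spectrum after its
complete prime cycles are removed also plays a role in \cite{song-wang}.
Iterated differences, or cuboids, are a standard tool for vanishing sums
\cite{steinberger}. The new ingredients are the rigidity statements for large
primes in Section~\ref{sec:large}, the lexicographic divisibility estimate of
Proposition~\ref{prop:lex}, and the two lemmas of
Section~\ref{sec:exceptional}.

\paragraph{Idea of the proof.}
The argument runs as follows:
\[
 \Lambda\longrightarrow\text{minimal set }B\longrightarrow
 \text{gap and divisibility}\longrightarrow\text{two primes}
 \longrightarrow\text{tiling}.
\]
We choose a spectrum with as few cosets as possible and encode it by a set $B$
of $n$ roots of unity of order dividing $N$. Minimality says that $B$ has no
period. The geometry forces the power sums of $B$ to vanish in degrees
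$0<t<n/m$. In the other direction, if $p$ divides $N$, we find a nonvanishing
power sum whose degree $\delta$ is prime to $p$ and nearly divides $n$. As
$n/\delta\le13$, little freedom remains when $p\ge5$. If $N$ has three prime
divisors, only two configurations survive, and we exclude them by counting
modulo powers of $2$ and modulo $3$.

\paragraph{Organization of the paper.}
Section~\ref{sec:notation} states the quoted results and sets up the finite
problem. Sections~\ref{sec:zeros}--\ref{sec:lex} develop tools that hold for
every $m$. Section~\ref{sec:exceptional} excludes the two configurations, and
Section~\ref{sec:completion} proves the theorems. Section~\ref{sec:limits}
discusses larger $m$.

\section{Notation and reductions}\label{sec:notation}

We write $\mu_d$ for the group of $d$th roots of unity, $v_p$ for the $p$-adic
valuation, and $A(X)=\sum_{a\in A}X^a$ for a finite set or list $A$ of integers.
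We use four known results. Parts (ii) and (iii) are from 2026 preprints, and
second proofs appear in \cite{li-shi} and \cite{pd}, respectively.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{\cite{ik}} Every spectrum of a bounded subset of $\R$ is periodic.
\item \textup{\cite[Theorem~1.2]{fu-song}} Let $A\subset\Z$ be finite and
$0\in\Gamma\subset\R$. If the vectors $(e^{2\pi i\gamma a})_{a\in A}$,
$\gamma\in\Gamma$, form an orthogonal basis of $\C^A$, then $\Gamma\subset\Q$.
\item \textup{\cite[Theorem~1]{song-wang}} Let $p,q$ be distinct primes and
$a,b\ge1$. If $A\subset\Z/p^aq^b\Z$ is nonempty and $\C^A$ has an orthogonal
basis of characters, then $A$ tiles $\Z/p^aq^b\Z$.
\item \textup{\cite{cm,laba-roots}} Let a finite set $A$ tile $\Z$, and let $|A|$
have at most two prime divisors. Let $S$ be the set of prime powers $s>1$ with
$A(e^{2\pi i/s})=0$, let $\pi(s)$ be the prime dividing $s$, and let
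$L=\operatorname{lcm}S$. The products
\[
 \prod_{s\in S}e^{2\pi ik_s/s},\qquad 0\le k_s<\pi(s),
\]
are $|A|$ distinct numbers, and $A(X)$ vanishes at the ratio of any two of them.
Moreover $A\oplus C\oplus L\Z=\Z$, where $C(X)=\prod\Phi_s(X^{t(s)})$. This
product runs over the prime powers $s\mid L$ with $1<s\notin S$, and $t(s)$ is
the largest divisor of $L$ prime to $s$.
\end{enumerate}
\end{theorem}

Null sets affect neither spectrality nor tiling, so let
$\Omega=\bigsqcup_{j=1}^J[a_j,b_j)$ be spectral, with $m$ as in
Theorem~\ref{thm:structure}. Among all spectra of $\Omega$ and all their
periods, choose a pair for which the number $n$ of cosets is least. After a
dilation the period is $1$. The \emph{fibers} of $\Omega$ are the sets
\[
 A_x=\{a\in\Z:x+a\in\Omega\},\qquad x\in\R.
\]
For an $n$-element set $\Gamma\subset[0,1)$, the set $\Gamma+\Z$ is a spectrum
if and only if, for almost every $x$, the vectors
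$(e^{2\pi i\gamma a})_{a\in A_x}$, $\gamma\in\Gamma$, form an orthogonal basis
of $\C^{A_x}$. This standard fact comes from writing $L^2(\Omega)$ as the direct
integral of the spaces $\C^{A_x}$ over $[0,1)$; see
\cite[Theorem~2.5]{bell-four}. Since $x\mapsto A_x$ is a right-continuous step
function, the condition then holds for every $x$. In particular, every fiber
has $n$ elements and $|\Omega|=n$.

Let $\theta_1,\dots,\theta_r\in[0,1)$ be the distinct fractional parts of the
endpoints. Write $a_j=\alpha_j+\theta_{i(j)}$ and $b_j=\beta_j+\theta_{i'(j)}$
with $\alpha_j,\beta_j\in\Z$, and put
\[
 F_i(X)=\sum_{j:\,i(j)=i}X^{\alpha_j}-\sum_{j:\,i'(j)=i}X^{\beta_j}.
\]
Summing geometric series gives
\begin{equation}\label{eq:fiber}
 (1-X)A_x(X)=\sum_{i=1}^rX^{\lceil\theta_i-x\rceil}F_i(X).
\end{equation}
Hence $F_i(X)=A_{\theta_i}(X)-A_{\theta_i-\varepsilon}(X)$ for small
$\varepsilon>0$, and so $F_i(1)=0$. Let $\cZ$ be the set of roots of unity at
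which all the $F_i$ vanish. By these two formulas, $\cZ$ consists of $1$ and the
roots of unity at which all the fiber polynomials vanish. By Galois conjugation,
membership in $\cZ$ depends only on the order.

Call a set $B$ of $n$ roots of unity \emph{admissible} if $z/w\in\cZ$ for all
$z,w\in B$. Equivalently, for each fiber $A$ the vectors $e_z=(z^a)_{a\in A}$,
$z\in B$, form an orthogonal basis of $\C^A$. Admissible sets exist by
Theorem~\ref{thm:known}(ii), and each one gives a spectrum
$\{\lambda:e^{2\pi i\lambda}\in B\}$ of $\Omega$. Dimension counting and the
minimality of $n$ give, respectively:
\begin{enumerate}[label=(A\arabic*)]
\item a set with all its ratios in $\cZ$ has at most $n$ elements;
\item no admissible set is invariant under $\mu_d$ for any $d>1$.
\end{enumerate}
Finally, let $N$ be the least integer such that $\mu_N$ contains an admissible
set. The heart of the paper is the following statement.

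\begin{theorem}\label{thm:two}
If $m\le13$, then $N$ has at most two prime divisors.
\end{theorem}

\section{Zeros of the fiber polynomials}\label{sec:zeros}

The number $m$ enters the proof only through the next lemma.

\begin{lemma}\label{lem:gap}\leavevmode
\begin{enumerate}
\item The nonzero coefficients of each $F_i$ are $\pm1$, with at most $m$ of
each sign.
\item If $B$ is admissible, then $\sum_{z\in B}z^t=0$ for all integers $t$ with
$0<t<n/m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the multigraph on $\{1,\dots,r\}$ whose $j$th edge joins $i(j)$ to
$i'(j)$, and let $c$ be its number of components. The lengths lie in the
rational span of $1$ and the differences $\theta_i-\theta_{i'}$ within
components. This span has dimension at most $r-c+1$, so
\begin{equation}\label{eq:m}
 J-r+c\le m.
\end{equation}
Since $F_i(1)=0$, each $\theta_i$ is the fractional part of equally many left
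and right endpoints, say $m_i\ge1$ of each. As $\sum m_i=J$, we get
$m_i\le J-r+1\le m$. The left endpoints are distinct, and so are the right
endpoints. This proves (i).

For $y\in\R^r$ put $\ell_j(y)=\beta_j-\alpha_j+y_{i'(j)}-y_{i(j)}$, so that
$\ell_j(\theta)=b_j-a_j$. The balance just noted gives $\sum_j\ell_j(y)=n$ for
every $y$. Choose $y$ with all $\ell_j(y)\ge0$ and with as many of them zero as
possible. Then the edges of length zero connect each component. Otherwise, some
component $U$ of the graph of zero edges is joined to its complement by an
edge. We could then shift the $y_i$, $i\in U$, together so as to shorten that
edge, until one more length vanishes.

So at least $r-c$ lengths vanish, and by \eqref{eq:m} at most $m$ are positive.
After subtracting a constant on each component, we also have $y\in\Z^r$. Let
$A^*$ be the list of the integers in the blocks
$[\alpha_j+y_{i(j)},\beta_j+y_{i'(j)})$. It has $n$ entries, and
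$(1-X)A^*(X)=\sum_iX^{y_i}F_i(X)$. Thus the square matrix
$(z^a)_{z\in B,\,a\in A^*}$ has orthogonal rows of equal norm, and hence
orthogonal columns. Some block contains at least $n/m$ consecutive integers,
which gives (ii).
\end{proof}

\begin{lemma}\label{lem:coeff}
Let $P\in\Z[X^{\pm1}]$, and let $P^{(x)}$ be the part of $P$ whose exponents are
congruent to $x$ modulo $d$.
\begin{enumerate}
\item $P$ vanishes on the coset $\xi\mu_d$ if and only if $P^{(x)}(\xi)=0$ for
all $x$.
\item Let $d=p^s$ with $p$ prime and $s\ge1$. Let $\zeta$ have order $p^s$, and
let $\eta$ have order prime to $p$. Then $P(\zeta\eta)=0$ if and only if
$P^{(x)}(\eta)$ depends only on $x$ modulo $p^{s-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Fourier inversion on $\mu_d$. Part (ii) holds because
$\Phi_{p^s}(X)=\sum_{i<p}X^{ip^{s-1}}$ is irreducible over $\Q(\eta)$.
\end{proof}

\begin{lemma}\label{lem:density}
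Let $q$ be prime. At most $v_q(n)$ of the orders $q,q^2,\dots$ occur in $\cZ$.
If an admissible set $B$ contains at least a fraction $1/K$ of a coset of
$\mu_{q^j}$, then $q^{\,j-v_q(n)}\le K$.
\end{lemma}

\begin{proof}
The first claim follows from $\Phi_{q^s}(1)=q$ and $A_x(1)=n$. If the order
$q^s$ does not occur in $\cZ$, then inside each coset of $\mu_{q^s}$ the set $B$
meets at most one coset of $\mu_{q^{s-1}}$. This happens for at least
$j-v_q(n)$ values $s\in\{1,\dots,j\}$, and each divides the possible fraction
by $q$.
\end{proof}

\section{Rigidity at large primes}\label{sec:large}

In this section and the next, $p$ is a prime divisor of $N$, we write $N=p^kM$
with $p\nmid M$, and $B\subset\mu_N$ is admissible. The \emph{level} of a root
of unity is the exponent of $p$ in its order. For a fixed fiber $A$, let
$T_\zeta$ be multiplication by $(\zeta^a)_{a\in A}$ on $\C^A$, so that
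$T_\zeta e_z=e_{\zeta z}$. Given $\zeta$ of order $p^k$, we can write
\begin{equation}\label{eq:fold}
 B=\bigsqcup_{j=0}^{p-1}\zeta^jY_j,\qquad Y_j\subset\mu_{N/p}.
\end{equation}
By the minimality of $N$, the set $\bigcup_jY_j$ is not admissible.

\begin{lemma}\label{lem:eliminate}
If $p$ is odd, then $p$ divides $n$.
\end{lemma}

\begin{proof}
Suppose $p\nmid n$. Fix a fiber $A$, and let $V_j$ be the span of the $e_y$ with
$y\in Y_j$. The $n\times n$ matrix whose rows are these vectors, for all $j$, is
congruent modulo $1-\zeta$ to $H=(z^a)_{z\in B,\,a\in A}$. Since
$\det H\cdot\overline{\det H}=n^n$ is prime to $p$, that matrix is nonsingular.
So $\C^A$ is the direct sum of the $V_j$, and the space
$W_j=(\sum_{j'\ne j}V_{j'})^\perp$ has the same dimension as $V_j$.

Let $y\in Y_j$ and $y'\in Y_{j'}$ with $j\ne j'$. If $p\nmid i$, then
$\zeta^iy/y'$ has the same order as $\zeta^{j-j'}y/y'\in\cZ\setminus\{1\}$.
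Hence $T_\zeta^iV_j=W_j$. As $p$ is odd, we may take $i=1$ and $i=2$. This gives
$T_\zeta V_j=V_j$, and so $V_j=W_j$. Thus the $V_j$ are mutually orthogonal for
every fiber, and $\bigcup_jY_j$ is admissible. This is a contradiction.
\end{proof}

For $1\le s\le k$, call $B$ \emph{stable at level $s$} if
$(z/w)\mu_{p^s}\subset\cZ$ whenever $z,w\in B$ and $z/w$ has level $s$. Let
$B^\flat$ be what remains of $B$ after all complete cosets of $\mu_p$ are
removed. Call $B$ \emph{$p$-separated} if, inside each coset of $\mu_{pM}$, the
set $B^\flat$ meets at most one coset of $\mu_M$.

\begin{lemma}\label{lem:stable}\leavevmode
\begin{enumerate}
\item If $B$ is stable at level $s$, and $z,w\in B$ have a ratio of order $p^s$,
then $z\mu_{p^s}\subset B$.
\item If $B$ is stable at level $k$, then $B$ contains a coset of $\mu_{p^k}$,
and $p^k\mid n$.
\item If $B$ is stable at level $1$, then $\mu_N$ contains a $p$-separated
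admissible set.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y\in B$. If $y/z$ has level greater than $s$, all elements of
$(y/z)\mu_{p^s}$ have the same order. Otherwise one of $y/z$ and $y/w$ has level
exactly $s$. In both cases $(y/z)\mu_{p^s}\subset\cZ$. So all ratios of
$B\cup z\mu_{p^s}$ lie in $\cZ$, and (A1) applies.

(ii) If no ratio of $B$ has order $p^k$, the sets $Y_j$ in \eqref{eq:fold} are
disjoint. Stability then makes their union admissible, which is impossible. Now
apply (i) and Lemma~\ref{lem:density}.

(iii) Choose one coset of $\mu_M$ in each coset of $\mu_{pM}$. Multiply each
element of $B^\flat$ by the element of $\mu_p$ that moves it into a chosen
coset. By (i), no two elements collide. Within $B^\flat$, ratios of level $0$
are unchanged, ratios of level $1$ stay in $\cZ$ by stability, and ratios of
higher level keep their order. Ratios between $B^\flat$ and
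$B\setminus B^\flat$ stay in $\cZ$ because the latter set is $\mu_p$-invariant.
\end{proof}

We next show that a failure of stability requires many endpoints.

\begin{lemma}\label{lem:unstable}
Suppose that $z,w\in B$ have a ratio of level $s\ge1$ and that
$(z/w)\mu_{p^s}\not\subset\cZ$. Then:
\begin{enumerate}
\item $B$ meets all $p$ cosets of $\mu_{p^{s-1}M}$ contained in $z\mu_{p^sM}$;
\item $p\le m+1$;
\item if $s=1$ and $m<2p$, then $B$ contains no coset of $\mu_p$ and meets at
most three cosets of $\mu_{pM}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $C=z\mu_{p^{s-1}M}$, and suppose that $B$ misses $\zeta C$, where
$\zeta$ has order $p^s$. For $y\in B\cap C$ and $y'\in B\setminus C$, the ratios
$\zeta y/y'$ and $y/y'$ have the same order. So, for each fiber, $T_\zeta$
preserves the span of the $e_y$ with $y\in B\cap C$. Since $w\notin C$, every
$e_{\zeta^iz}$ is orthogonal to $e_w$. This contradicts the hypothesis.

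For the other two parts, let $\eta\in\mu_M$ be the $p$-free part of $z/w$, and
choose $F=F_i$ that does not vanish on all of $\eta\mu_{p^s}$. Split $F$ modulo
$p^s$. By Lemma~\ref{lem:coeff} there is a residue $u$ modulo $p^{s-1}$ such
that the $p$ parts $F^{(x)}$, $x\equiv u$, take the same nonzero value at
$\eta$. In particular, each of these parts has at least one term.

(ii) We may assume $m<p$. By Lemma~\ref{lem:gap}(i), one of these parts,
$F^{(x)}$, has only positive terms, and another, $F^{(x')}$, has only negative
terms. Take one element of $B$ from each of the $p$ cosets in (i), and let
$\eta_1,\dots,\eta_p$ be their $p$-free parts. By Lemma~\ref{lem:coeff}(ii),
$F^{(x)}-F^{(x')}$ vanishes at $\eta_i/\eta_j$ for $i\ne j$. All its nonzero
coefficients equal $1$. So the $p$ vectors $(\eta_i^a)_a$, indexed by its
exponents, are pairwise orthogonal, and it has at least $p$ terms. Counting the
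other $p-2$ parts gives $2m\ge2p-2$.

(iii) Since $F$ has fewer than $4p$ terms, one of the $p$ parts, say $G$, has at
most three terms. Also $G(z/w)\ne0$.

If $y_0\mu_p\subset B$, Lemma~\ref{lem:coeff}(i) gives $G(y/y_0)=0$ for all
$y\in B$. Taking $y=y_0$ shows that $G=X^a-X^{a'}$ for some $a,a'$. Then
$y^{a-a'}$ is constant on $B$, so $G(z/w)=0$, a contradiction.

If $y,y'\in B$ lie in different cosets of $\mu_{pM}$, all elements of
$(y/y')\mu_p$ have the same order, so $G(y/y')=0$. Suppose that
$y_1,\dots,y_4\in B$ lie in four different cosets. The matrix $(G(y_i/y_j))$
equals $G(1)I_4$ and has rank at most three, so $G(1)=0$. Again
$G=X^a-X^{a'}$ and $y^{a-a'}$ is constant on $B$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
Let $m\le13$, and let $p\ge7$ divide $N$.
\begin{enumerate}
\item If $p\ge17$, then $v_p(N)\le v_p(n)$.
\item If $\mu_N$ contains no $p$-separated admissible set, then
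$v_p(N)=1\le v_p(n)$, and no admissible subset of $\mu_N$ contains a coset of
$\mu_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from Lemmas~\ref{lem:unstable}(ii) and \ref{lem:stable}(ii).
In (ii), no admissible $B\subset\mu_N$ is stable at level $1$, by
Lemma~\ref{lem:stable}(iii). So $B$ contains no coset of $\mu_p$ and meets at
most three cosets of $\mu_{pM}$, by Lemma~\ref{lem:unstable}(iii). By
Lemma~\ref{lem:stable}(ii), $B$ is not stable at level $k$. It therefore meets
all $p$ cosets of $\mu_{N/p}$, by Lemma~\ref{lem:unstable}(i). If $k\ge2$, it
would then meet at least $p>3$ cosets of $\mu_{pM}$. So $k=1$, and $p\mid n$ by
Lemma~\ref{lem:eliminate}.
\end{proof}

\section{Lexicographic divisibility}\label{sec:lex}

For $f:\mu_N\to\Z$ and $\sigma\in\mu_N$, put
\[
 \widehat f(t)=\sum_zf(z)z^t,\qquad
 D(f)=\{\delta\mid N:\widehat f(\delta)\ne0\},\qquad
 \Delta_\sigma f(z)=f(z)-f(\sigma z).
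\]
By Galois conjugation, $\widehat f(t)\ne0$ exactly when $\gcd(t,N)\in D(f)$. So,
for $d\mid N$, the function $f$ is $\mu_d$-invariant if and only if $d$ divides
every element of $D(f)$. Also
\begin{equation}\label{eq:difference}
 D(\Delta_\sigma f)=\{\delta\in D(f):\ord\sigma\nmid\delta\}.
\end{equation}

Fix $\tau$ of order $p$ and put $g=\Delta_\tau\1_B$. By (A2), $g\ne0$ and
$B^\flat\ne\emptyset$. For $\delta\in D(g)$ write
\[
 \rho(\delta)=\frac{n}{\gcd(n,\delta)},\qquad
 \kappa(\delta)=\frac{\delta}{\gcd(n,\delta)}.
\]
Then $p\nmid\delta$, and $n/\delta\le m$ by Lemma~\ref{lem:gap}(ii). Hence
\begin{equation}\label{eq:key}
 p^{v_p(n)}\mid\rho(\delta),\qquad \rho(\delta)\le m\,\kappa(\delta).
\end{equation}
A prime $q$ divides $\rho(\delta)$ exactly when $v_q(\delta)<v_q(n)$. A prime
$q$ with $v_q(N)\le v_q(n)$ never divides $\kappa(\delta)$.

For distinct primes $q_1,\dots,q_t$ other than $p$, let $\delta[q_1,\dots,q_t]$
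be an element $\delta\in D(g)$ for which
$(v_{q_1}(\delta),\dots,v_{q_t}(\delta))$ is lexicographically least. The $q_i$
need not divide $N$.

\begin{proposition}\label{prop:lex}\leavevmode
\begin{enumerate}
\item If $d$ divides every element of $D(g)$, then $B^\flat$ is
$\mu_d$-invariant. If in addition $p\mid n$, then $pd$ divides $|B^\flat|$.
\item For $\delta=\delta[q_1,\dots,q_t]$, the power of $q_i$ in $\kappa(\delta)$
is at most $K_i$, where
\[
 (K_1,K_2,\dots)=
 \begin{cases}
  (1,2,4,8,\dots)&\text{in general},\\
  (1,1,2,4,8,\dots)&\text{if $B$ is $p$-separated}.
 \end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The set $B^\flat$ is the part of $B$ lying in those cosets of $\mu_p$ on
which $g$ is not identically zero. On such a coset $g$ determines $B$, because a
nonconstant function with values in $\{0,1\}$ is determined by its differences.
So every period of $g$ is a period of $B^\flat$. Finally,
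$|B^\flat|\equiv n\pmod p$ and $p\nmid d$.

(ii) Put $j_i=v_{q_i}(\delta)$ and $g_0=g$. If $q_i^{j_i+1}\mid N$, let
$g_i=\Delta_\sigma g_{i-1}$ with $\sigma$ of order $q_i^{j_i+1}$. Otherwise let
$g_i=g_{i-1}$. By \eqref{eq:difference} and induction, $D(g_{i-1})$ consists of
the elements of $D(g)$ whose valuations at $q_1,\dots,q_{i-1}$ are
$j_1,\dots,j_{i-1}$. So $g_{i-1}$ is nonzero and is invariant under the group of
order $q_i^{j_i}$. It is therefore a nonzero constant on some coset $C$ of that
group.

Now $g_{i-1}$ is a signed sum of translates of $\1_B$, with at most $2^{i-1}$ of
each sign. The translates of one sign must cover $C$. So one of them contains at
least a fraction $2^{-(i-1)}$ of $C$, and Lemma~\ref{lem:density} gives the
general bound.

If $B$ is $p$-separated, then on each coset of $\mu_M$ the function
$g=\Delta_\tau\1_{B^\flat}$ is, up to sign, the indicator of a subset of a
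single translate of $B$. The later differences act within cosets of $\mu_M$. So
on $C$ there are at most $\max(1,2^{i-2})$ sets of each sign, and we conclude as
before.
\end{proof}

\section{Two exceptional configurations}\label{sec:exceptional}

Proposition~\ref{prop:lex} may lose a factor $2$. The first lemma deals with
that loss. The pattern behind it is that of the vanishing sums $(R_p:jR_3)$ of
\cite{poonen-rubinstein}. We keep the notation of Section~\ref{sec:lex}.

\begin{lemma}\label{lem:parity}
Suppose that $p\ge5$, $v_p(n)=1$, $b=v_3(n)\ge1$ and $3^b\mid N$. Put
$\delta=2n/(3p)$ and $D'=\{d\in D(g):3^b\nmid d\}$. Then $D'$ cannot be a
nonempty set of multiples of $\delta$.
\end{lemma}

\begin{proof}
Assume that it is. For $\sigma$ of order $p$ and $\sigma'$ of order $3^b$, put
\[
 f_{\sigma,\sigma'}(z)
 =\1_B(z)-\1_B(\sigma z)-\1_B(\sigma'z)+\1_B(\sigma\sigma'z).
\]
By \eqref{eq:difference}, $D(f_{\sigma,\sigma'})=D'$. So each of these functions
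is nonzero and $\mu_\delta$-invariant. We have
$f_{\sigma^{-1},\sigma'}(\sigma z)=-f_{\sigma,\sigma'}(z)$, so one of them takes
a positive value. After multiplying $B$ by an element of $\mu_N$, we may fix
$\sigma,\sigma'$ with $f_{\sigma,\sigma'}(1)>0$.

Write $\delta=2^a\delta'$ with $\delta'$ odd. Then $n=2^{a-1}n'$, where
$n'=3p\delta'$ is odd. By Lemma~\ref{lem:density}, some order $2^s$ with
$1\le s\le a$ does not occur in $\cZ$. For $\eta$ of odd order put
$B_\eta=\{\xi\in\mu_{2^a}:\xi\eta\in B\}$. Then $|B_\eta|\le2^{a-1}$. Call
$\eta$ \emph{heavy} if equality holds. In that case $B_\eta$ consists of one
full coset of $\mu_{2^{s-1}}$ from each coset of $\mu_{2^s}$ in $\mu_{2^a}$.

\emph{Step 1: every divisor of $n'$ is the order of a ratio of heavy elements.}
For $\eta\in\mu_{\delta'}$, the function $f_{\sigma,\sigma'}$ is positive on
$\eta\mu_{2^a}$, so $B_\eta\cup B_{\sigma\sigma'\eta}=\mu_{2^a}$. Hence the
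cosets $\mu_{\delta'}$ and $\sigma\sigma'\mu_{\delta'}$ consist of heavy
elements. Next,
\[
 f_{\sigma,\sigma'}(1)=f_{\sigma^2,\sigma'}(1)+f_{\sigma^{-1},\sigma'}(\sigma^2),
\]
so one term on the right is positive. By the same reasoning, one of the cosets
$\sigma^2\sigma'\mu_{\delta'}$ and $\sigma^2\mu_{\delta'}$ consists of heavy
elements. In either case, two such cosets differ by an element of order $p$.
Exchanging the roles of $\sigma$ and $\sigma'$ gives two that differ by an
element of order $3^b$. Together with the ratios in $\mu_{\delta'}$ and
$\sigma\sigma'\mu_{\delta'}$, this accounts for every divisor of $n'$.

\emph{Step 2: zeros.}
Let $1\ne\chi\in\mu_{n'}$, and choose heavy $\eta,\eta'$ whose ratio has the
same order as $\chi$. Compare $B_\eta$ with $B_{\eta'}$. Both meet every coset
of $\mu_{2^s}$ in $\mu_{2^a}$, and their intersections with $\mu_{2^s}$ are
equal or complementary. So the order $2^i\ord\chi$ occurs in $\cZ$ for all
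$s<i\le a$. It also occurs either for all $0\le i<s$ or for $i=s$.

\emph{Step 3: counting.}
Let $E$ be the part of a fiber lying in one residue class modulo $2^{s-1}$.
Since $\mu_{2^{s-1}}\subset\cZ$, we have $|E|=2^{a-s}n'$. In the first
alternative of Step 2, $E(\chi)=0$ by Lemma~\ref{lem:coeff}(i). In the second,
Lemma~\ref{lem:coeff}(ii) applied with the moduli $2^s,\dots,2^a$ gives
$E(\chi)\in2^{a-s+1}\Z[\chi]$. So the number $\nu_x$ of elements of $E$
congruent to $x$ modulo $n'$ satisfies
\[
 n'\nu_x=|E|+\sum_{1\ne\chi\in\mu_{n'}}E(\chi)\chi^{-x}
 \equiv2^{a-s}n'\pmod{2^{a-s+1}}.
\]
Thus $\nu_x\ge2^{a-s}$ for every $x$, and summing over $x$ forces equality.
Hence $E(\chi)=0$ for all $1\ne\chi\in\mu_{n'}$, that is,
$\chi\mu_{2^{s-1}}\subset\cZ$.

So $2^i\ord\chi$ occurs in $\cZ$ for every $i\in\{0,\dots,a\}\setminus\{s\}$.
For any heavy $\eta$, the set $B_\eta\,\mu_{n'}$ is therefore admissible. This
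contradicts (A2).
\end{proof}

In the second configuration, exactly half of $B$ consists of complete cosets of
$\mu_5$.

\begin{lemma}\label{lem:half}
Suppose that the prime divisors of $N$ are $2,3,5$, that $p=5$, and that
$n=10\delta$ with $5\nmid\delta$. Then $B^\flat$ is not a union of exactly five
cosets of $\mu_\delta$.
\end{lemma}

\begin{proof}
Assume that $B^\flat=\bigsqcup_{j=1}^5y_j\mu_\delta$. The other half of $B$ is
$\mu_5$-invariant. So $\mu_5$ and $\mu_\delta$ lie in $\cZ$, and every fiber is
equidistributed modulo $5$ and modulo $\delta$.

We use one observation twice. Let $B'\subset B$, and suppose that the span of
$\{e_z:z\in B'\}$ in $\C^A$ is invariant under $T_\zeta$ for all
$\zeta\in\mu_d$. The orthogonal projection onto this span is then block diagonal
with respect to the residue classes modulo $d$. Its diagonal entries all equal
$|B'|/n$. Taking traces shows that
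\begin{equation}\label{eq:trace}
 |B'|\,|E|/n\in\Z\quad\text{for each residue class $E$ of $A$ modulo $d$.}
\end{equation}

\emph{Step 1: the ratios $y_i/y_j$ have level at most $1$.}
Let $B'$ be the intersection of $B$ with a coset of $\mu_{5M}$. Multiplication
by $\mu_5$ does not change the order of a ratio between $B'$ and
$B\setminus B'$. So \eqref{eq:trace} applies with $d=5$ and gives
$5\mid|B'|$. Hence $5$ divides $|B'\cap B^\flat|$. As $5\nmid\delta$, the set
$B'$ contains all five cosets $y_j\mu_\delta$ or none.

\emph{Step 2: five characters on ten points.}
The span belonging to $B^\flat$ is invariant under $\mu_\delta$. It is also
invariant under $\mu_5$, because its orthogonal complement is. By
\eqref{eq:trace}, every residue class of every fiber modulo $5\delta$ has even
size. If all these sizes equal $2$, then $\mu_{5\delta}\subset\cZ$. For any
$w\in B\setminus B^\flat$, the set $y_1\mu_{5\delta}\cup w\mu_{5\delta}$ is then
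admissible, contrary to (A2).

So some fiber has a residue class $E$ modulo $\delta$ that misses a residue
modulo $5$. Here $|E|=10$, and $E(y_i/y_j)=0$ for $i\ne j$ by
Lemma~\ref{lem:coeff}(i). Let $\eta_j$ be the $5$-free part of $y_j$. By Step 1
and Lemma~\ref{lem:coeff}(ii), the missing residue forces
\[
 E(\eta_i/\eta_j)=0\qquad(i\ne j).
\]

\emph{Step 3: reduction modulo $3$.}
Let $\gamma_j$ be the $2$-primary part of $\eta_j$, and put
$\gamma=\gamma_i/\gamma_j$. If $\zeta$ has order $3^c>1$, then
$\Z[\gamma,\zeta]/(1-\zeta)=\Z[\gamma]/(3)$. Hence $E(\gamma)\in3\Z[\gamma]$ for
$i\ne j$. Since $3\nmid E(1)$, the $\gamma_j$ are distinct. The ratios of five
distinct roots of $2$-power order have at least three different orders $2^s>1$.
For each such $s$, expanding $E(\gamma)$ in the power basis of $\Z[\gamma]$
shows that
\begin{equation}\label{eq:halves}
 \text{the two halves modulo $2^s$ of each class of $E$ modulo $2^{s-1}$}
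 \text{ have equal sizes modulo $3$.}
\end{equation}

We claim the following for any finite $E\subset\Z$ that has $3\nmid|E|$ and
satisfies \eqref{eq:halves} for $t$ values of $s$: we have $|E|\ge2^t$, and
$|E|\ge2^{t+1}$ if $|E|\not\equiv2^t\pmod3$. This is clear for $t=0$. For $t>0$,
take the least $s$ and consider the classes modulo $2^{s-1}$ whose size is prime
to $3$. There is at least one. By induction applied to its halves, each has at
least $2^t$ elements. If there are two such classes, we are done. If there is
only one and $|E|\not\equiv2^t$, then its halves have sizes
$\not\equiv2^{t-1}$, so each has at least $2^t$ elements. This proves the claim.

With $t=3$ and $|E|=10\not\equiv8\pmod3$, the claim gives $10\ge16$, which is
absurd.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

To prove Theorem~\ref{thm:two}, assume that $m\le13$ and that $N$ has at least
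three prime divisors. By Lemma~\ref{lem:eliminate}, every odd prime divisor of
$N$ divides $n$. In particular $n$ is not prime.

\subsection{Separated primes}

Suppose that, for some prime $p\ge7$ dividing $N$, there is a $p$-separated
admissible set $B\subset\mu_N$. Take the least such $p$. By
Proposition~\ref{prop:large}, $v_q(N)\le v_q(n)$ for every prime
$q\notin\{2,3,5,11,13,p\}$. (If $p\ne7$, part (ii) covers $q=7$.) So only
$2,3,5,11,13$ can divide $\kappa(\delta)$.

For a prime $q\ne p$, define $\delta_q\in D(g)$ by
\[
 \delta_2=\delta[2,3,5,11,13],\qquad
 \delta_3=\delta[3,2,5,11,13],\qquad
 \delta_5=\delta[5,2,3,11,13],
\]
and $\delta_q=\delta[q,2,3,11,13,5]$ for $q\ge7$. In each list we omit $p$ and
any repeated entry. The bounds $1,1,2,4,8,16$ of Proposition~\ref{prop:lex}(ii)
give $\kappa(\delta_q)=1$ for $q\le5$, and $\kappa(\delta_q)\le5$ for $q\ge7$.
By \eqref{eq:key},
\[
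 \rho(\delta_q)\le13<pq\quad(q\le5),\qquad
 \rho(\delta_q)\le65<77\le pq\quad(q\ge7).
\]
Since $p\mid\rho(\delta_q)$, it follows that $q\nmid\rho(\delta_q)$. As
$\delta_q$ minimizes $v_q$ on $D(g)$, every element of $D(g)$ is divisible by
$q^{v_q(n)}$. Also $v_p(n)=1$, because $p^{v_p(n)}\le\rho(\delta_2)\le13$.

Thus $n/p$ divides every element of $D(g)$. By Proposition~\ref{prop:lex}(i),
the nonempty set $B^\flat$ is $\mu_{n/p}$-invariant and its size is a multiple
of $n$. So $B=B^\flat$. Since $n/p>1$, this contradicts (A2).

Proposition~\ref{prop:large}(ii) therefore applies to every prime divisor of $N$
that is at least $7$. From now on only $2,3,5$ can divide $\kappa(\delta)$. Let
$p$ be the largest prime divisor of $N$, and let $B\subset\mu_N$ be any
admissible set.

\subsection{The case $p\ge7$}

Here $B$ contains no coset of $\mu_p$, so $B=B^\flat$. By (A2) and
Proposition~\ref{prop:lex}(i), no prime divides all elements of $D(g)$. Hence
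$q_1\nmid\delta[q_1,\dots,q_t]$ for every list.

Let $q<p$ be the least odd prime divisor of $N$. Put $\delta=\delta[3,2,5]$ if
$q=3$, and $\delta=\delta[q,2]$ otherwise. Proposition~\ref{prop:lex}(ii) gives
$\kappa(\delta)\le2$, so $\rho(\delta)\le26$. But $\rho(\delta)$ is a multiple
of $p^{v_p(n)}q^{v_q(n)}$. This forces
\[
 p=7,\qquad q=3,\qquad v_7(n)=v_3(n)=1,\qquad \rho(\delta)=21.
\]
Then $\kappa(\delta)=2$ by \eqref{eq:key}, and $\delta=2n/21$. The only primes
that can divide $\delta$ are $2$ and $5$.

Let $D'=\{d\in D(g):3\nmid d\}$. The element $\delta$ minimizes $v_2$ on $D'$,
and $\tilde\delta=\delta[3,5,2]$ minimizes $v_5$ on $D'$. We have
$\kappa(\tilde\delta)\le4$, so $\rho(\tilde\delta)\le52$. Since
$21\mid\rho(\tilde\delta)$, it follows that $5\nmid\rho(\tilde\delta)$. Hence
$v_5(\tilde\delta)\ge v_5(n)=v_5(\delta)$. So $D'$ is a nonempty set of
multiples of $\delta$, contrary to Lemma~\ref{lem:parity}.

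\subsection{The case $p=5$}

Now the prime divisors of $N$ are $2,3,5$. Put $b=v_3(n)\ge1$. For
$\delta=\delta[2,3]$ we have $\kappa(\delta)=1$, so $n/\delta\in\{5,10\}$ by
\eqref{eq:key}. In particular $v_5(n)=1$ and $v_3(\delta)=b$, so $3^b\mid N$.

For $\tilde\delta=\delta[3,2]$ we have $\kappa(\tilde\delta)\le2$. Suppose that
$3^b\nmid\tilde\delta$. Then $15\mid\rho(\tilde\delta)$ and
$\rho(\tilde\delta)\le26$. So $\rho(\tilde\delta)=15$,
$\kappa(\tilde\delta)=2$ and $\tilde\delta=2n/15$. By the choice of
$\tilde\delta$, each $d\in D(g)$ with $3^b\nmid d$ has $v_3(d)=b-1$ and
$v_2(d)\ge v_2(\tilde\delta)$. Thus each such $d$ is a multiple of
$\tilde\delta$, contrary to Lemma~\ref{lem:parity}.

So $3^b$ divides every element of $D(g)$. Since $\delta$ minimizes $v_2$, it too
divides every element of $D(g)$. By Proposition~\ref{prop:lex}(i), $B^\flat$ is
$\mu_\delta$-invariant and $5\delta$ divides $|B^\flat|$. As $\delta>1$, (A2)
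gives $B^\flat\ne B$. Therefore $n=10\delta$ and $|B^\flat|=5\delta$, contrary
to Lemma~\ref{lem:half}. This proves Theorem~\ref{thm:two}.\qed

\subsection{From two primes to a tiling}

We now prove Theorem~\ref{thm:structure}, with $h=1$ in our normalization.
Statements (i) and (ii) hold by the definition of $n$. It remains to prove (iii)
and the bound $n\le m$.

By Theorem~\ref{thm:two}, $N$ divides $p^aq^b$ for some distinct primes $p,q$
and some $a,b\ge1$. Only finitely many fibers $A_x$ occur for $x\in[0,1)$. Let
$R$ be a power of $p$ exceeding their number, and list them, with repetitions,
as $E_0,\dots,E_{R-1}$. For an admissible $B\subset\mu_N$ put
\[
 \tilde A=\bigcup_{i=0}^{R-1}(i+RE_i),\qquad \tilde B=\{z:z^R\in B\}.
\]
Both sets have $Rn$ elements. The polynomial $\tilde A(X)=\sum_iX^iE_i(X^R)$
vanishes at the ratio of any two distinct elements of $\tilde B$. So the
elements of $\tilde A$ are distinct modulo $Rp^aq^b$, and by
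Theorem~\ref{thm:known}(iii) they tile the cyclic group of that order. Thus
$\tilde A$ tiles $\Z$, and $|\tilde A|$ has at most two prime divisors.

Apply Theorem~\ref{thm:known}(iv) to $\tilde A$. The set $S$ contains
$p,p^2,\dots,R$. So $R\mid L$, and every factor of $C(X)$ is a polynomial in
$X^R$. Hence $\tilde A\oplus RT=\Z$ for some $T\subset\Z$. Restricting to
residue classes modulo $R$ gives $E_i\oplus T=\Z$ for every $i$. This says that
$\Omega$ tiles $\R$ with translation set $T$, which is (iii).

The set of products in Theorem~\ref{thm:known}(iv) has the form $\mu_RY$, where
$Y$ is the set of products taken over $S'=S\setminus\{p,\dots,R\}$, and $|Y|=n$.
For distinct $y,y'\in Y$, the polynomial $\tilde A$ vanishes on $(y/y')\mu_R$.
By Lemma~\ref{lem:coeff}(i), every $E_i$ vanishes at $(y/y')^R$. So
$B^*=\{y^R:y\in Y\}$ is admissible. With $\xi_s=e^{2\pi iR/s}$ we have
\[
 \sum_{z\in B^*}z=\prod_{s\in S'}\bigl(1+\xi_s+\dots+\xi_s^{\pi(s)-1}\bigr).
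\]
A factor vanishes only if $\xi_s$ has order $\pi(s)$. In that case $B^*$ would
be $\mu_{\pi(s)}$-invariant, which (A2) forbids. So the sum is nonzero, and
Lemma~\ref{lem:gap}(ii) gives $n\le m$. This completes the proof of
Theorems~\ref{thm:structure} and~\ref{thm:main}.\qed

\section{Extensions and limitations for more intervals}\label{sec:limits}

\paragraph{Sharpness of the multiplicity.}
For $m\ge2$, the set $\Omega_m=\bigcup_{j=0}^{m-1}[jm,jm+1)$ has the spectrum
$m^{-2}\{0,\dots,m-1\}+\Z$. Its lengths satisfy $m-1$ independent relations. If
it were an $n$-fold lattice multitile with $n<m$, the Fourier transform of its
indicator would vanish at $n/m$, and it does not. So the bound $n\le m$ cannot
be improved.

\paragraph{What holds for every $m$.}
The lemmas of Sections~\ref{sec:zeros}, \ref{sec:large} and
\ref{sec:exceptional}, and Proposition~\ref{prop:lex}, do not assume $m\le13$.
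For example, $v_p(N)\le v_p(n)$ for every prime $p\ge m+2$, whatever the number
of intervals.

\paragraph{Where thirteen is used.}
We need $m<2\cdot7$ both in Proposition~\ref{prop:large} and in the treatment of
separated primes. At $m=14$ the prime $7$ would require analogues of the
arguments given for $5$, now with four small primes present. We do not know
whether Theorem~\ref{thm:two} holds for $14\le m\le29$. It fails for $m=30$: the
set $\Omega_{30}$ has $n=30$, and the $30$th powers of any admissible set form a
coset of $\mu_{30}$, so $30\mid N$. Going past twenty-nine intervals by this
route would therefore require results on cyclic groups with three prime
divisors.

\end{document}
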